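\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\def\mF{\mathcal{F}}
\def\mM{\mathcal{M}}
\def\mN{\mathcal{N}}
\def\mV{\mathcal{V}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Area decreasing maps on complete foliated manifolds]{Area decreasing maps on complete foliated manifolds: a proof by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a noncompact complete Riemannian manifold of dimension $n$ with a foliation $F$ of rank $q$, where $TM$ or $F$ is spin. Let $f:M\to S^n(1)$ have non-zero degree, be locally constant near infinity, and be area decreasing along $F$. Su, Wang and Zhang proved that if the leafwise scalar curvature exceeds $q(q-1)$ on the support of $\dd f$, then it is negative somewhere. We give a short proof of this theorem which treats both spin hypotheses at once. Its only analytic step applies the classical Lichnerowicz formula and the Atiyah--Singer theorem to a twisted Dirac operator on a closed manifold, and does not involve the foliation.
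\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Throughout, $M$ denotes a connected oriented smooth manifold of dimension $n$ with empty boundary, and $F\subseteq TM$ an integrable subbundle of rank $q$. Given a Riemannian metric $g^{TM}$, we write $g^F$ for its restriction to $F$ and $k^F$ for the scalar curvature of the leaves.

\subsection{The foliated extension of Llarull's theorem}
Llarull \cite{LL} showed that on a closed spin manifold of dimension $n\geq3$ with scalar curvature at least $n(n-1)$, an area decreasing map of non-zero degree to the unit sphere $S^n(1)\subset\R^{n+1}$ must be an isometry. Zhang \cite{Z20} obtained a version of this obstruction for noncompact complete manifolds, and Su \cite{S} one for closed foliated manifolds. Su, Wang and Zhang \cite{SWZ} then treated complete foliated manifolds, and thereby settled Gromov's sharp foliated $\otimes_\varepsilon$-twisting conjecture \cite{Gr}. Their theorem uses the following notion.

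\begin{defn}
For a smooth map $f:M\to S^n(1)$ and $x\in M$, put
\[
\lambda_f(x)=\max\big\{|\dd f(a)\wedge \dd f(a')| : a,a'\in F_x,\ |a|,|a'|\leq 1\big\}.
\]
The map $f$ is \emph{area decreasing along $F$} if $\lambda_f\leq1$ on $M$.
\end{defn}

We say that $f$ is locally constant near infinity if $\supp(\dd f)$, the closure of $\{\dd f\neq0\}$, is compact.

\begin{thm}[{Su--Wang--Zhang, \cite[Theorem 1.2]{SWZ}}]\label{main}
Let $(M,g^{TM})$ be noncompact and complete, and let $TM$ or $F$ be spin. Let $f:M\to S^n(1)$ be a smooth map of non-zero degree which is area decreasing along $F$ and locally constant near infinity. If $k^F>q(q-1)$ on $\supp(\dd f)$, then $\inf(k^F)<0$.
\end{thm}

The purpose of this paper is to give a short self-contained proof. We prove the following pointwise form, which contains Theorem \ref{main} as the case $\lambda_f\leq 1$.

\begin{thm}\label{pointwise}
Let $(M,g^{TM})$ be complete, possibly compact, and let $TM$ or $F$ be spin. Let $f:M\to S^n(1)$ be a smooth map of non-zero degree which is locally constant near infinity. If
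\begin{equation}\label{hyp}
k^F>q(q-1)\lambda_f\quad\text{on }\supp(\dd f),
\end{equation}
then $\inf(k^F)<0$.
\end{thm}

The proof in \cite{SWZ} follows the method of \cite{Z17}. It derives integral estimates, in an adiabatic limit, for deformed sub-Dirac operators on the Connes fibration \cite{Co86}. A truncation of this fibration is glued to a second copy and capped off, and the index is computed through a homotopy of pseudodifferential operators. The estimates are then revisited for maps with several values at infinity and for odd $n$, and for spin $F$ the reader is referred to \cite[\S2.5]{Z17}. Recently Chen and Su \cite{CS} proved quantitative refinements, which include Theorem \ref{pointwise} for noncompact $M$ and which we do not recover. They work on a fibrewise double of the truncated Connes fibration, using a Lichnerowicz-type formula for almost isometric foliations \cite{Ch} and a leafwise Poincar\'e inequality.

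We keep the Connes fibration $\mM$ but separate the analysis from the foliation. The number $2\deg(f)$ is the signed count of the zeros of one section $w$ of a real vector bundle $W$ of rank $\dim\mM$. Proposition \ref{zeros}, a statement about arbitrary Riemannian manifolds, says that such a count vanishes if $w$ and a compactly supported function $u$ satisfy one pointwise inequality. To prove it we double a neighborhood of $\supp(u)$, glue $W$ by the reflection along $w$, and use $w/(u+\eta)$, with $\eta>0$ small, as a potential. Away from $\supp(u)$ the inequality only says $w\neq0$, so the geometry of the gluing needs no control. The foliation is used only to verify the inequality. As a result, no sub-Dirac operator, pseudodifferential operator, boundary value problem or index theory on open manifolds is needed, and the two spin hypotheses differ only in the choice of an auxiliary bundle.

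Several ingredients are due to others, although we include their proofs. Viewing the Connes fibration as a source of ordinary metrics of positive scalar curvature is Gromov's idea \cite{Gr96,Gr}; for Lemma \ref{scal} see also \cite[\S1.2]{Z17}. Lemma \ref{radial} is a variant of \cite[Lemma 2.1]{Z17}. The two components of $w$ correspond to the deformations of \cite{Z17} and \cite{Z20}, which were combined in \cite{SWZ}, and we choose the parameters in the order used there. The bound \eqref{llarull} is Llarull's. Doubling goes back to Gromov and Lawson \cite{GL83}, and potentials which become large near a boundary are used by Cecchini \cite{Ce} and Cecchini--Zeidler \cite{CZ}. For a vanishing theorem involving the Euler class of a flat bundle, see Yu--Zhang \cite{YZ}. Section \ref{s3} adapts Llarull's suspension, with the new directions transverse to the leaves as in \cite{Ch}.

\subsection{Two non-existence results}
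Following \cite{GL83,SWZ}, call a metric on $M$ \emph{$\Lambda^2$-enlargeable along $F$} if for each $\epsilon>0$ some covering $M_\epsilon$ of $M$, on which the lift of $TM$ or of $F$ is spin, has a smooth map $f_\epsilon:M_\epsilon\to S^n(1)$ of non-zero degree, constant near infinity, with $\lambda_{f_\epsilon}\leq\epsilon$. The two other theorems of \cite{SWZ} are direct consequences of Theorem \ref{pointwise}.

\begin{thm}[{\cite[Theorems 1.6 and 1.8]{SWZ}}]\label{enl}
Let $g^{TM}$ be complete.

\emph{(i)} If $g^{TM}$ is $\Lambda^2$-enlargeable along $F$, then $\inf(k^F)\leq0$.

\emph{(ii)} If every metric on $M$ is $\Lambda^2$-enlargeable along $F$, then $k^F\leq 0$ somewhere.
\end{thm}

Section \ref{s2} proves Theorem \ref{pointwise} under assumptions on parity and orientation, and Section \ref{s3} removes them. Section \ref{s4} deduces Theorem \ref{enl}.

\section{Proof of Theorem \ref{pointwise}: the even dimensional case}\label{s2}

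Subsection \ref{s2.1} isolates the properties of $f$ that we use. Subsection \ref{s2.2} contains the geometry and Subsection \ref{s2.3} the analysis. They are independent of each other and are combined in Subsection \ref{s2.4}.

\subsection{The basic geometric setup}\label{s2.1}
Suppose that the hypotheses of Theorem \ref{pointwise} hold and that $k^F\geq0$ on $M$. Note that \eqref{hyp} forces $q\geq2$. Put $K=\supp(\dd f)$. The complement of a compact smooth domain containing $K$ has finitely many components, and $f$ is constant on each. Hence the set of critical values of $f$ is compact. It contains $f(M\setminus K)$ and has measure zero by Sard's theorem. Choose $p\in S^n(1)$ such that neither $p$ nor $-p$ belongs to it. Then:
\begin{itemize}
\item[(A)] $K$ is compact and $k^F>q(q-1)\lambda_f$ on $K$, while $k^F\geq0$ and $\dd f|_F=0$ on $M\setminus K$;
\item[(B)] there is $b\in(0,1]$ such that $1-\langle f,p\rangle^2\geq b^2$ on $M\setminus K$;
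\item[(C)] $p$ and $-p$ are regular values of $f$, and $\sum_{f(x)=\pm p}\operatorname{sign}\det(\dd f_x)\neq0$.
\end{itemize}
Indeed, the sum in (C) is $2\deg(f)$. We shall show that \emph{if $M$ is complete and $TM$ or $F$ is spin, then no triple $(f,K,p)$ satisfies \textup{(A)--(C)}.} No other property of $f$ will be used.

Put $N=TM/F$ and $r=\rk(N)$. In the rest of this section we assume that
\begin{equation}\label{parity}
F\text{ is oriented, and both }n\text{ and }r(r+1)/2\text{ are even.}
\end{equation}

\subsection{The Connes fibration and its adiabatic limit}\label{s2.2}
Let $P$ be the space of inner products on $\R^r$, that is, of positive definite symmetric matrices, with the $GL(r,\R)$-invariant metric $|\zeta|_z^2=\operatorname{tr}(z^{-1}\zeta z^{-1}\zeta)$. It is complete, simply connected and nonpositively curved \cite[Chapter II.10]{BH}. By the Cartan--Hadamard and Rauch theorems, each $\exp_z:T_zP\to P$ is a diffeomorphism whose inverse is $1$-Lipschitz.

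The Connes fibration $\pi:\mM\to M$ is the bundle of inner products on the fibres of $N$. A foliation chart $(x,y)\in\R^q\times\R^r$, with $F$ spanned by the $\partial_x$, gives a chart $(x,y,z)$ of $\mM$ with $z\in P$. The changes of charts have the form
\begin{equation}\label{change}
(x,y,z)\longmapsto\big(\bar x(x,y),\ \bar y(y),\ \bar z(y,z)\big),
\end{equation}
where $z\mapsto\bar z(y,z)$ is the isometry of $P$ induced by $\partial\bar y/\partial y$. So the $\partial_x$ span a well defined subbundle $\mF\cong\pi^*F$ of $T\mM$, with metric $g^\mF=\pi^*g^F$. The $\partial_z$ span the vertical bundle $\mV$, with metric $g^\mV=|\cdot|_z^2$. Fix a complement $\mN$ of $\mF\oplus\mV$ in $T\mM$. Then $\mN\cong\pi^*N$ has the tautological metric $g^\mN=z$. By \eqref{parity}, the bundles $\mN$ and $\mV\cong\pi^*\mathrm{Sym}^2(N^*)$ are oriented, and $\rk(\mV)$ and $\dim\mM$ are even. We orient $\mM$ by $T\mM\cong\pi^*TM\oplus\mV$.

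For $t>0$ define a Riemannian metric on $\mM$ by
\[
g_t=g^\mF\oplus t^{-4}g^\mN\oplus t^{-2}g^\mV .
\]

\begin{lemma}\label{scal}
As $t\to0$, the scalar curvature of $g_t$ converges to $k^F\circ\pi$ uniformly on compact subsets of $\mM$.
\end{lemma}

\begin{proof}
In a chart, $\mN$ is given by equations $\dd x+A\,\dd y=0$, $\dd z+B\,\dd y=0$, with smooth matrix functions $A$ and $B$. Writing metrics as quadratic forms, we have
\[
g_t=g^F(\dd x+A\,\dd y)+t^{-4}z(\dd y)+t^{-2}|\dd z+B\,\dd y|_z^2 .
\]
The substitution $y=y_0+t^2y'$, $z=z_0+tz'$ turns this into
\[
g^F(\dd x+t^2A\,\dd y')+z(\dd y')+|\dd z'+tB\,\dd y'|_z^2,
\]
with all coefficients evaluated at $(x,y_0+t^2y',z_0+tz')$. This is a metric in the variables $(x,y',z')$ which depends smoothly on $(t,y_0,z_0)$, including at $t=0$. So its scalar curvature at $(x,0,0)$ is a smooth function of $(t,x,y_0,z_0)$. At $t=0$ the metric is the product of the leaf metric $g^F|_{y=y_0}$ and a constant metric in $(y',z')$, and its scalar curvature is $k^F(x,y_0)$.
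\end{proof}

The charts give frames $\partial_z$ of $\mV$ and $[\partial_y]$ of $\mN\cong\pi^*N$. The metrics in these frames do not depend on $x$, and by \eqref{change} neither do the transition matrices. Hence differentiating components with respect to $x$ defines a metric covariant derivative along $\mF$, the Bott connection. Extend it to Euclidean connections on $\mV$ and $\mN$ by using arbitrary Euclidean connections in the directions of $\mN\oplus\mV$. These connections do not depend on $t$. Since the $\partial_x$ commute, their curvatures satisfy
\begin{equation}\label{flat}
R^\mV(e,e')=0,\quad R^\mN(e,e')=0\qquad\text{for }e,e'\in\mF .
\end{equation}

The metric $g^{TM}$ induces a metric on $N$, that is, a section $s:M\to\mM$. Using the exponential maps of the fibres, define a smooth section $\sigma$ of $\mV$ by
\[
\sigma(x,y,z)=\exp_z^{-1}\big(s(x,y)\big).
\]
Then $|\sigma|$ is the fibrewise distance to $s(M)$. Thus $\sigma$ vanishes exactly on $s(M)$, and there its vertical derivative is $-\mathrm{Id}$.

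\begin{lemma}\label{radial}
For each compact set $Q\subseteq M$ there is a constant $C$ such that $|\nabla_e\sigma|\leq C|e|$ for all $e\in\mF|_{\pi^{-1}(Q)}$.
\end{lemma}

\begin{proof}
Along $\mF$ the coordinates $y,z$ are constant, and $\nabla_e\sigma$ is the ordinary derivative of $x\mapsto\exp_z^{-1}(s(x,y))\in T_zP$. Since $\exp_z^{-1}$ is $1$-Lipschitz, $|\nabla_e\sigma|\leq|\partial_xs(\dd\pi(e))|_{s(x,y)}$. This bound is a continuous function of $\dd\pi(e)\in F$ and does not involve $z$.
\end{proof}

\subsection{Dirac operators and the zeros of a section}\label{s2.3}
Let $X$ be an oriented Riemannian manifold without boundary, of even dimension $m$, with scalar curvature $k^{TX}$. It need not be complete. Let $W$ and $L$ be oriented Euclidean vector bundles over $X$ with Euclidean connections, such that
\begin{equation}\label{spin}
\rk(W)=m\qquad\text{and}\qquad TX\oplus W\oplus L\ \text{ is spin}.
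\end{equation}
Let $R$ be the curvature of $W\oplus L$, and let $|\cdot|_1$ denote the trace norm, the sum of the singular values. For an orthonormal basis $\mathbf e=(e_1,\dots,e_m)$ of a tangent space, put
\[
\theta(\mathbf e)=\frac14\Big(k^{TX}-\sum_{i<j}|R(e_i,e_j)|_1\Big).
\]
If a section $w$ of $W$ has finitely many zeros, all nondegenerate, we write $\#w$ for the sum of $\operatorname{sign}\det(\nabla w)$ over these zeros.

\begin{prop}\label{zeros}
Let $w\in\Gamma(W)$ have only nondegenerate zeros, and let $u\geq0$ be a smooth function with compact support. Suppose that every tangent space of $X$ has an orthonormal basis $\mathbf e$ such that
\begin{equation}\label{key}
u^2\theta(\mathbf e)+|w|^2>\sum_{i=1}^m\big|u\nabla_{e_i}w-e_i(u)w\big| .
\end{equation}
Then $\#w=0$.
\end{prop}

Outside $\supp(u)$, the inequality \eqref{key} says exactly that $w\neq0$. In particular $w$ has finitely many zeros.

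\begin{proof}
\emph{Step 1: $X$ is closed.} A basis at one point extends to a local orthonormal frame, and \eqref{key} is strict. By compactness, the hypothesis therefore still holds with $u+\eta$ in place of $u$, for a small constant $\eta>0$. Dividing by $(u+\eta)^2$, we see that $v=w/(u+\eta)$ satisfies, at each point and for some basis,
\begin{equation}\label{keyv}
\theta(\mathbf e)+|v|^2>\sum_i|\nabla_{e_i}v| .
\end{equation}

Let $S$ be the complex spinor bundle of $TX\oplus W\oplus L$, with its induced connection and its Clifford action $c$, where $c(a)^2=-|a|^2$. We grade $S$ by the chirality element of the summand $TX\oplus W$. This grading is parallel, and $c(a)$ is odd for $a\in TX\oplus W$. Put $D=\sum_ic(e_i)\nabla_{e_i}$. Locally $S=S(TX)\widehat\otimes S(W)\otimes S(L)$, with $S(L)$ ungraded, and $D$ is the Dirac operator twisted by $S(W)\otimes S(L)$. The Atiyah--Singer theorem for Clifford modules \cite[Theorem 4.3]{BGV} gives
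\[
\ind(D_+)=\int_X\widehat A(TX)\,\big(\ch(S_+(W))-\ch(S_-(W))\big)\,\ch(S(L)),
\]
where the Chern--Weil forms are globally defined. The middle factor is $\pm e(W)\widehat A(W)^{-1}$, with a sign depending only on $m$ \cite[Proposition III.11.24]{LM}. The Euler form $e(W)$ has top degree, and its integral is $\#w$. Hence
\begin{equation}\label{index}
\ind(D_+)=\pm2^{\lfloor\rk(L)/2\rfloor}\,\#w .
\end{equation}

The operator $D+\sqrt{-1}\,c(v)$ is odd and self-adjoint, and has the same principal symbol as $D$. Since $c(v)$ anticommutes with the $c(e_i)$, the Lichnerowicz formula \cite[Theorem 3.52]{BGV} gives
\begin{multline}\label{lich}
\big(D+\sqrt{-1}\,c(v)\big)^2=\nabla^*\nabla+\frac{k^{TX}}4+\sum_{i<j}c(e_i)c(e_j)\,\rho\big(R(e_i,e_j)\big)\\
+|v|^2+\sqrt{-1}\sum_ic(e_i)c(\nabla_{e_i}v),
\end{multline}
where $\rho$ is the spin representation of $\mathfrak{so}(W\oplus L)$. If a skew-adjoint endomorphism $T$ has the normal form $Ta_{2l-1}=\mu_la_{2l}$, $Ta_{2l}=-\mu_la_{2l-1}$ with orthonormal vectors $a_l$, then $\rho(T)=\frac12\sum_l\mu_lc(a_{2l-1})c(a_{2l})$ has norm at most $\frac12\sum_l|\mu_l|=\frac14|T|_1$. So the terms after $\nabla^*\nabla$ in \eqref{lich}, whose sum does not depend on the basis, are together bounded below by $\theta(\mathbf e)+|v|^2-\sum_i|\nabla_{e_i}v|$. By \eqref{keyv} their sum is positive definite at every point. Thus $D+\sqrt{-1}\,c(v)$ has no kernel, and $\#w=0$ by \eqref{index}.

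\emph{Step 2: the general case.} Choose a compact domain $Z\subseteq X$ with smooth boundary which contains $\supp(u)$ in its interior. Let $\widehat Z=Z\cup_{\partial Z}Z'$ be its double, and let $\nu$ be a unit normal field of $\partial Z$. The bundle $T\widehat Z$ consists of two copies of $TZ$, glued along $\partial Z$ by the orthogonal reflection $\nu\mapsto-\nu$. Since $w\neq0$ on $\partial Z$, we can likewise glue two copies of $W|_Z$ by the orthogonal reflection $w\mapsto-w$, and obtain a bundle $\widehat W$. Glue two copies of $L|_Z$ by the identity to obtain $\widehat L$. We orient $\widehat Z$ and $\widehat W$ by reversing the orientations of both over $Z'$.

The gluing map of $T\widehat Z\oplus\widehat W\oplus\widehat L$ is the half-turn in the plane spanned by $\nu$ and $w$. Decreasing the angle of rotation to zero deforms it to the identity. So this bundle is isomorphic to the pull-back of $TZ\oplus W\oplus L$ under the folding map $\widehat Z\to Z$, and it is spin.

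The sections $w$ on $Z$ and $-w$ on $Z'$ fit together to a section $\widehat w$ of $\widehat W$. It is smooth if, on a collar of $\partial Z$, we identify $W=\R w\oplus w^\perp$ with a product in such a way that $w$ is constant in the normal direction. As $m$ is even, corresponding zeros in $Z$ and $Z'$ have the same sign. Thus $\#\widehat w=2\,\#w$.

Let $\widehat u$ equal $u$ on both halves. Give $\widehat Z$ any Riemannian metric, and $\widehat W$, $\widehat L$ any metrics and Euclidean connections, which agree with the original ones near both copies of $\supp(u)$. Then \eqref{key} holds on $\supp(\widehat u)$ by hypothesis, and elsewhere because $\widehat w\neq0$. Step 1 gives $\#\widehat w=0$.
\end{proof}

\subsection{Completion of the proof}\label{s2.4}
We apply Proposition \ref{zeros} to $X=(\mM,g_t)$, viewing functions on $M$ as functions on $\mM$. Put
\[
W=(f\circ\pi)^*TS^n(1)\oplus\mV,\qquad
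L=\begin{cases}0&\text{if $TM$ is spin},\\ \mN&\text{otherwise},\end{cases}
\]
with the pull-back of the Levi-Civita connection and the connections of Subsection \ref{s2.2}. Then $\rk(W)=\dim\mM$, and
\[
T\mM\oplus W\oplus L\cong(\pi^*TM\oplus L)\oplus(f\circ\pi)^*TS^n(1)\oplus(\mV\oplus\mV).
\]
The sum of two copies of an oriented bundle is spin, and so is $TS^n(1)$. The first summand is $\pi^*TM$ if $TM$ is spin, and otherwise it is $\pi^*(F\oplus N\oplus N)$ with $F$ spin. Hence \eqref{spin} holds.

The curvature operator $R^{TS^n(1)}(a,a')=\langle a',\cdot\rangle a-\langle a,\cdot\rangle a'$ has trace norm $2|a\wedge a'|$. By \eqref{flat}, every orthonormal basis $e_1,\dots,e_q$ of a fibre of $\mF$ therefore satisfies
\begin{equation}\label{llarull}
\sum_{i<j\leq q}|R(e_i,e_j)|_1\leq q(q-1)\lambda_f .
\end{equation}
Put $\theta_0=\frac14\big(k^F-q(q-1)\lambda_f\big)$. By (A), $\theta_0\geq0$ on $M$, and $\theta_0\geq\kappa$ on $K$ for some $\kappa\in(0,\frac12]$.

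Let $Y$ be the vector field $Y(\xi)=p-\langle\xi,p\rangle\xi$ on $S^n(1)$. It satisfies $|Y|^2=1-\langle\xi,p\rangle^2$ and $\nabla Y=-\langle\xi,p\rangle\,\mathrm{Id}$. Fix a smooth function $\phi:[0,\infty)\to[0,1]$ with compact support which equals $1$ on $[0,1]$. Choose $\varepsilon>0$, and then a smooth function $\psi:M\to[0,1]$ with compact support which equals $1$ near $K$, such that
\begin{equation}\label{choice}
q\varepsilon\max_K|\dd f|\leq\frac\kappa2,\qquad q\max_M|\dd\psi|\leq\frac{\varepsilon b}2 .
\end{equation}
Since $M$ is complete, such a $\psi$ is obtained by smoothing a slowly decreasing function of the distance to $K$. For $\delta\in(0,1)$, define
\[
w=\big(\varepsilon\,Y\circ f\circ\pi,\ \delta\sigma\big)\in\Gamma(W),\qquad u=\psi\cdot\phi(\delta|\sigma|).
\]
The function $u$ is smooth, and it has compact support because the fibres of $\pi$ are complete.

The zeros of $w$ are the points $s(x)$ with $f(x)=\pm p$. By (B) they lie in $s(K)$, where $u=1$. At such a point, in the splitting $T\mM=\dd s(TM)\oplus\mV$, we have $\nabla w=(\mp\varepsilon\,\dd f)\oplus(-\delta\,\mathrm{Id})$. Since $n$ and $\rk(\mV)$ are even, (C) shows that the zeros are nondegenerate and that
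\begin{equation}\label{count}
\#w=\sum_{f(x)=\pm p}\operatorname{sign}\det(\dd f_x)\neq0 .
\end{equation}

\begin{lemma}\label{leafwise}
If $\delta$ is small enough, then at each point of $\supp(u)$ every orthonormal basis $e_1,\dots,e_q$ of $\mF$ satisfies
\begin{equation}\label{keyF}
u^2\theta_0+|w|^2>\sum_{i=1}^q\big|u\nabla_{e_i}w-e_i(u)w\big| .
\end{equation}
\end{lemma}

\begin{proof}
As $0\leq u\leq1$, the right hand side is at most $\frac12|w|^2+E$, where
\[
E=\sum_{i=1}^q|\nabla_{e_i}w|+\frac12\Big(\sum_{i=1}^q|e_i(u)|\Big)^2 .
\]
So it suffices to show that $u^2\theta_0+\frac12|w|^2>E$. Lemma \ref{radial} with $Q=\supp(\psi)$ gives a constant $C'$, independent of $\delta$, such that on $\supp(u)$
\[
E\leq q\varepsilon\,\big|\dd f|_F\big|+\tfrac12q^2|\dd\psi|^2+C'\delta .
\]

Over $K$, each point has $u=1$ or $|w|\geq\delta|\sigma|\geq1$, and $\dd\psi=0$. Hence, by \eqref{choice},
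\[
u^2\theta_0+\tfrac12|w|^2\geq\kappa,\qquad E\leq\tfrac12\kappa+C'\delta .
\]
Over $M\setminus K$, we have $|w|\geq\varepsilon b$ by (B) and $\dd f|_F=0$ by (A). Hence, by \eqref{choice},
\[
u^2\theta_0+\tfrac12|w|^2\geq\tfrac12\varepsilon^2b^2,\qquad E\leq\tfrac18\varepsilon^2b^2+C'\delta .
\]
In both cases the claim follows for small $\delta$.
\end{proof}

Fix such a $\delta$. At a point of $\supp(u)$, take orthonormal bases of $(\mF,g^\mF)$, $(\mN,g^\mN)$ and $(\mV,g^\mV)$. The set of all these choices, over all points of $\supp(u)$, is compact. Multiplying the three bases by $1$, $t^2$ and $t$ respectively gives a $g_t$-orthonormal basis $\mathbf e$ whose first $q$ vectors lie in $\mF$. The tensors $R$, $\nabla w$ and $\dd u$, and the metrics on $W$ and $L$, do not depend on $t$. So every term in \eqref{key} which involves an index greater than $q$ is $O(t)$, uniformly. With Lemma \ref{scal} and \eqref{llarull}, this gives $\theta(\mathbf e)\geq\theta_0-o(1)$ uniformly as $t\to0$.

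The strict inequality \eqref{keyF} therefore implies \eqref{key} on $\supp(u)$ for small $t$. Outside $\supp(u)$, \eqref{key} holds because $w\neq0$. Proposition \ref{zeros} gives $\#w=0$, which contradicts \eqref{count}. Thus (A)--(C) are impossible under the assumption \eqref{parity}.

\section{Proof of Theorem \ref{pointwise}: the general case}\label{s3}

Let $(f,K,p)$ satisfy (A)--(C). We reduce to \eqref{parity}. Passing to a double cover preserves completeness, the spin hypothesis and (A)--(C), so we may assume that $F$ is oriented.

The number $(r+j)(r+j+1)/2$ is even when $r+j\equiv0$ or $3\pmod4$. Of the two such $j\in\{0,1,2,3\}$, one is even and one is odd. Take the one for which $n+j$ is even. Give $\widetilde M=M\times\R^j$ the product metric and the foliation $\widetilde F=F\oplus0$. Then $\widetilde M$ is complete, $T\widetilde M$ or $\widetilde F$ is spin, and \eqref{parity} holds for $(\widetilde M,\widetilde F)$. The rank $q$ and the leafwise scalar curvature are unchanged.

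Choose a smooth function $\chi:\R^j\to[0,1]$ with compact support which equals $1$ near $0$, and put
\[
\widetilde f(x,\tau)=\frac{\big(\chi(\tau)f(x),\,\tau\big)}{\sqrt{\chi(\tau)^2+|\tau|^2}}\in S^{n+j}(1),\qquad
\widetilde K=K\times\supp(\chi),\qquad\widetilde p=(p,0).
\]
With $\alpha=\chi/\sqrt{\chi^2+|\tau|^2}\in[0,1]$, we have
\[
\dd\widetilde f|_{\widetilde F}=(\alpha\,\dd f|_F,\,0),\qquad\langle\widetilde f,\widetilde p\rangle=\alpha\langle f,p\rangle .
\]
Outside $\widetilde K$, either $x\notin K$ or $\alpha=0$. So $(\widetilde f,\widetilde K,\widetilde p)$ satisfies (A) and (B). The preimages of $\pm\widetilde p$ are the points $(x,0)$ with $f(x)=\pm p$, and there $\dd\widetilde f=\dd f\oplus\mathrm{Id}$. So (C) holds as well. This contradicts Section \ref{s2}, and Theorems \ref{pointwise} and \ref{main} are proved. \qed

\section{Proof of Theorem \ref{enl}}\label{s4}

For (i), suppose that $\inf(k^F)>0$, and take $f_\epsilon$ with $q(q-1)\epsilon<\inf(k^F)$. For (ii), suppose that $k^F>0$ on $M$. As in \cite{GL83,SWZ}, take $f_\epsilon$ for the metric $k^Fg^{TM}$, with $q(q-1)\epsilon<1$. Measured in the lift of $g^{TM}$, this map has $\lambda_{f_\epsilon}\leq\epsilon k^F$.

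In both cases the lift of $g^{TM}$ to $M_\epsilon$ is complete, has positive leafwise scalar curvature and satisfies \eqref{hyp}. This contradicts Theorem \ref{pointwise}. \qed

\begin{thebibliography}{99}

\bibitem{BGV}
N.~Berline, E.~Getzler and M.~Vergne, Heat kernels and Dirac operators, Grundlehren Math. Wiss., volume 298, Springer, Berlin, 1992.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger, Metric spaces of non-positive curvature, Grundlehren Math. Wiss., volume 319, Springer, Berlin, 1999.

\bibitem{Ce}
S.~Cecchini, A long neck principle for Riemannian spin manifolds with positive scalar curvature, Geom. Funct. Anal. \textbf{30} (2020), 1183--1223.

\bibitem{CZ}
S.~Cecchini and R.~Zeidler, Scalar and mean curvature comparison via the Dirac operator, Geom. Topol. \textbf{28} (2024), 1167--1212.

\bibitem{Ch}
H.~Chen, Positive scalar curvature on foliations: leafwise band width, preprint 2026, arXiv:2609.24786.

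\bibitem{CS}
H.~Chen and G.~Su, Positive scalar curvature on foliations: long neck problem, preprint 2026, arXiv:2610.10344.

\bibitem{Co86}
A.~Connes, Cyclic cohomology and the transverse fundamental class of a foliation, in: Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser., volume 123, Longman, Harlow, 1986, 52--144.

\bibitem{Gr96}
M.~Gromov, Positive curvature, macroscopic dimension, spectral gaps and higher signatures, in: Functional analysis on the eve of the 21st century, Vol. II, Progr. Math., volume 132, Birkh\"auser, Boston, 1996, 1--213.

\bibitem{Gr}
M.~Gromov, Four lectures on scalar curvature, arXiv:1908.10612.

\bibitem{GL83}
M.~Gromov and H.~B. Lawson, Jr., Positive scalar curvature and the Dirac operator on complete Riemannian manifolds, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{58} (1983), 83--196.

\bibitem{LM}
H.~B. Lawson, Jr. and M.-L. Michelsohn, Spin geometry, Princeton University Press, Princeton, NJ, 1989.

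\bibitem{LL}
M.~Llarull, Sharp estimates and the Dirac operator, Math. Ann. \textbf{310} (1998), 55--71.

\bibitem{S}
G.~Su, Lower bounds of Lipschitz constants on foliations, Math. Z. \textbf{293} (2019), 417--423.

\bibitem{SWZ}
G.~Su, X.~Wang and W.~Zhang, Nonnegative scalar curvature and area decreasing maps on complete foliated manifolds, J. Reine Angew. Math. \textbf{790} (2022), 85--113, arXiv:2104.03472.

\bibitem{YZ}
J.~Yu and W.~Zhang, Positive scalar curvature and the Euler class, arXiv:1702.04951.

\bibitem{Z17}
W.~Zhang, Positive scalar curvature on foliations, Ann. of Math. (2) \textbf{185} (2017), 1035--1068.

\bibitem{Z20}
W.~Zhang, Nonnegative scalar curvature and area decreasing maps, SIGMA \textbf{16} (2020), Paper No. 033.

\end{thebibliography}
\end{document}
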